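# A short proof of the dynamic slope condition for rate-independent droplets, at every point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Kim and Požár proved that energy solutions of their rate-independent droplet model satisfy the dynamic slope condition at $\mathcal H^{d-1}$-almost every point of the contact line. We give a short proof of all parts of their theorem and remove the exceptional set. The main step is a telescoping inequality for the running maximum of the solution. It shows that near every moving point of the contact line the solution is a local minimizer of an Alt–Caffarelli functional.

## 1. Setting and result

Let $U\subset\mathbb R^d$ be a domain with $C^2$ boundary and nonempty compact complement $K$. Let $F:[0,T]\to(0,\infty)$ be absolutely continuous, $\mu_+>0$ and $0<\mu_-<1$. (Regularity of $\partial U$ is implicit in [FKP], where $F$ is Lipschitz. The $C^2$ assumption is made explicit in [CF].) Functions that are constant on $\partial U$ are extended to $K$ by that constant. Put $\Omega(u)=\{u>0\}$ and

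$$\mathcal J(u)=\int_U|\nabla u|^2+\mathbf 1_{\{u>0\}},\qquad \operatorname{Diss}(u,v)=\mu_+|\Omega(v)\setminus\Omega(u)|+\mu_-|\Omega(u)\setminus\Omega(v)|.$$

An *energy solution* is a measurable map $u:[0,T]\to H^1(U)$, with $\mathcal J(u(t))<\infty$ and $u(t)=F(t)$ on $\partial U$, such that for all $s\le t$

$$\mathcal J(u(t))\le \mathcal J(v)+\operatorname{Diss}(u(t),v)\qquad\text{for all }v\in u(t)+H^1_0(U),\tag{1.1}$$

$$\mathcal J(u(t))+\operatorname{Diss}(u(s),u(t))\le\mathcal J(u(s))+\int_s^t2F'P\,d\tau .\tag{1.2}$$

Here $P(t)=\int_{\partial U}\partial_nu(t)$. Taking positive parts shows that $u(t)\ge0$ and that only nonnegative competitors matter. We write $\Omega(t)=\Omega(u(t))$.

For $x\in\partial\Omega(v)$, let $D_+v(x)$ be the set of $p$ with $v(y)\le p\cdot(y-x)+o(|y-x|)$ on $\overline{\Omega(v)}$. Let $D_-v(x)$ be the set of $p$ with $v(y)\ge p\cdot(y-x)-o(|y-x|)$. For $t>0$, call a point $x\in\partial\Omega(t)$

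- *advancing* if $x\notin\overline{\Omega(s)}$ for all $s<t$ close to $t$;
- *receding* if $x\in\Omega(s)$ for all $s<t$ close to $t$.

**Theorem.** *Let $u$ be an energy solution.*

**(i)** *The states $u(t)$ are uniformly Lipschitz and uniformly non-degenerate, and $\mathcal H^{d-1}(\partial\Omega(t))$ is uniformly bounded. The map $t\mapsto\mathbf 1_{\Omega(t)}$ is in $BV([0,T];L^1)$. The left and right limits $u_\ell(t),u_r(t)$ exist in the uniform norm at every time, with the convention $u_\ell(0)=u(0)$, $u_r(T)=u(T)$.*

**(ii)** *The space-time semicontinuous envelopes of $u$ are $u^*=u_\ell\vee u_r$ and $u_*=u_\ell\wedge u_r$. Both are energy solutions.*

**(iii)** *Each $u(t)$ is harmonic in $\Omega(t)\cap U$. At every $x\in\partial\Omega(t)$,*
$$|p|^2\ge1-\mu_-\ \text{ for }p\in D_+u(t,x),\qquad |p|^2\le1+\mu_+\ \text{ for }p\in D_-u(t,x).$$

**(iv)** *Every advancing point $x\in\partial\Omega(t)$ is the centre of a ball in which $u(t)$ minimizes $\int|\nabla v|^2+(1+\mu_+)\mathbf 1_{\{v>0\}}$ for its own boundary values. Moreover,*
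$$|p|^2\ge1+\mu_+\quad\text{for all }p\in D_+u(t,x).$$
*At every receding point the same minimality holds with $1-\mu_-$ in place of $1+\mu_+$, and*
$$|p|^2\le1-\mu_-\quad\text{for all }p\in D_-u(t,x).$$

### Previous results

The model was introduced in [FKP], following the capillary model of [DGO, AD]. The main theorem of [FKP] (Theorem 1.4, made precise in Theorem 4.3) consists of (i), (ii), the viscosity form of (iii), and a weak form of (iv). In that form, the two slope inequalities hold for $u^*$ and $u_*$ respectively, at $\mathcal H^{d-1}$-almost every point of positive, respectively negative, normal velocity.

Positive (negative) velocity there means that, for some $\eta>0$, the closed ball of radius $\eta(t-s)$ about $x$ lies outside (inside) $\Omega(s)$ for all $s<t$ close to $t$. Such points are advancing (receding), and (iv) applies to $u^*$ and $u_*$ by (ii). So the Theorem contains the result of [FKP].

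I know of no other proof for general energy solutions. More is known for limits of the minimizing movement scheme under piecewise monotone forcing. See [FKP2] for star-shaped data, and Collins and Feldman [CF] for general geometry. The latter paper lists the classification of general energy solutions as open even for monotone forcing, and links this to the exceptional set in [FKP].

### What is new

The proof in [FKP] uses (1.2) over one time step $\delta$, with an error $o(\delta)$. One bad point yields an energy gain of only about $\delta^d$, so about $\delta^{1-d}$ bad points must be treated at once. This requires quantified failure sets, barriers with uniformly tuned parameters, a Vitali covering and density estimates. Jump times need a separate argument.

We instead divide a fixed time interval into many steps. The total error tends to zero, and comparison with the running maximum makes the energy differences telescope (Lemma 5). None of the devices just listed is needed for (iv). The conclusion is also stronger: it holds at every moving point, without semicontinuity or a lower bound on the speed, and it includes local minimality.

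This argument is in Section 4. Sections 2 and 3 prove (i)–(iii). There, one convexity inequality (Lemma 4) replaces the unique continuation and gradient convergence arguments of [FKP], and no Grönwall argument is needed. No result of [FKP] or [CF] is assumed. The only free boundary theory we quote is the following.

**Classical estimates** (Alt–Caffarelli [AC, §§2–3]; see also [V, Ch. 3–4]). *Let $Q$ be measurable, with $0<Q_0\le Q\le Q_1$. Let $v\ge0$ minimize $\int_U|\nabla v|^2+Q\mathbf 1_{\{v>0\}}$ for its own boundary values. Then $v$ is continuous in $U$ and harmonic in $\Omega(v)\cap U$, and*

$$cr\le\sup_{B_r(x)}v\le Cr\qquad\text{if }x\in\partial\Omega(v),\ B_{2r}(x)\subset U,\tag{1.3}$$

*where $c,C>0$ depend only on $d,Q_0,Q_1$.*

The lower bound in (1.3) is what non-degeneracy means in (i).

## 2. Stable states

Put $w_t=u(t)/F(t)$. These functions belong to the fixed space

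$$X=\{v\in H^1(\mathbb R^d):\ v\ge0,\ v=1\text{ on }K,\ |\Omega(v)|<\infty\}.$$

Define

$$D(v)=\int|\nabla v|^2,\qquad J_q(v)=D(v)+q|\Omega(v)|,\qquad q_\pm(t)=\frac{1\pm\mu_\pm}{F(t)^2}.$$

The *cost* of moving from $v$ to $z$ at time $t$ is

$$c_t(v,z)=D(z)-D(v)+q_+(t)|\Omega(z)\setminus\Omega(v)|-q_-(t)|\Omega(v)\setminus\Omega(z)|.$$

Thus $F^2c_t(v,z)=\mathcal J(Fz)-\mathcal J(Fv)+\operatorname{Diss}(v,z)$, where $F=F(t)$. Call $v\in X$ *stable at $t$* if $c_t(v,\cdot)\ge0$ on $X$, and *stable* if this holds for some $t$. Condition (1.1) says that $w_t$ is stable at $t$. Constants below depend only on $U$, $\mu_\pm$, $\min F$ and $\max F$.

Up to a constant independent of $z$, the cost $c_t(v,z)$ equals $D(z)+\int_{\Omega(z)}Q$, where $Q=q_-(t)$ on $\Omega(v)$ and $Q=q_+(t)$ elsewhere. So the classical estimates apply to stable states. Also,

$$c_t(v,y)-c_t(v,z)=\begin{cases}J_{q_+(t)}(y)-J_{q_+(t)}(z)&\text{if }\Omega(y)\triangle\Omega(z)\subset\Omega(v)^c,\\ J_{q_-(t)}(y)-J_{q_-(t)}(z)&\text{if }\Omega(y)\triangle\Omega(z)\subset\Omega(v).\end{cases}\tag{2.1}$$

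In particular, if $v$ is stable at $t$ and $z\in X$, then

$$J_{q_+(t)}(v)\le J_{q_+(t)}(z)\ \text{ if }z\ge v,\qquad J_{q_-(t)}(v)\le J_{q_-(t)}(z)\ \text{ if }z\le v.\tag{2.2}$$

We use two more identities, both also used in [FKP]. For $G=J_q$ or $G=c_t(v,\cdot)$,

$$G(y\vee z)+G(y\wedge z)=G(y)+G(z),\tag{2.3}$$

because the integrands agree almost everywhere. Secondly,

$$\begin{aligned}&c_t(v,y)+c_t(y,z)-c_t(v,z)\\&\quad=(q_+(t)-q_-(t))\Big(|\Omega(y)\setminus\Omega(v\vee z)|+|\Omega(v\wedge z)\setminus\Omega(y)|\Big)\ge0 .\end{aligned}\tag{2.4}$$

Indeed, a point contributes to the left side only if it changes phase twice along $v\to y\to z$, and it then contributes $q_+-q_-$.

The first three lemmas use standard one-phase arguments (compare [V, Ch. 5 and 7] and [FKP, Lemma A.1]).

**Lemma 1 (barriers).** *Let $v\in X$, let $W$ be a ball or an annulus, and let $\phi\in C^1(\overline W)$ be harmonic. Let $z=v$ outside $W$, and assume one of the following.*

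*(a) $\phi\le v$ on $\partial W$, and in $W$ we have $|\nabla\phi|^2>q$ and $z=v\vee\phi$.*

*(b) $v\le\phi_+$ on $\partial W$, and in $W$ we have $|\nabla\phi|^2<q$ and $z=v\wedge\phi_+$.*

*Then $J_q(z)<J_q(v)$ unless $z=v$.*

*Proof.* For $y=v$ and $y=z$,

$$\int_W|\nabla y|^2+q\mathbf 1_{\{y>0\}}=\int_{W\cap\{y>0\}}\big(|\nabla(y-\phi)|^2+q-|\nabla\phi|^2\big)+2\int_W\nabla y\cdot\nabla\phi .$$

The last term is the same for $v$ and $z$, since $\phi$ is harmonic. With all sets taken inside $W$, we obtain

$$J_q(v)-J_q(z)=\begin{cases}\displaystyle\int_{\{0<v<\phi\}}|\nabla(v-\phi)|^2+\int_{\{v=0<\phi\}}(|\nabla\phi|^2-q)&\text{in case (a)},\\[2mm] \displaystyle\int_{\{v>\phi_+\}}|\nabla(v-\phi)|^2+\int_{\{\phi\le0<v\}}(q-|\nabla\phi|^2)&\text{in case (b)}.\end{cases}$$

This is nonnegative. If it vanishes, the second domain of integration is null and $\nabla(z-v)=0$ almost everywhere. ∎

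**Lemma 2 (uniform bounds).** *If $v$ is stable, then $D(v)$, $|\Omega(v)|$, $\operatorname{Lip}v$ and $\mathcal H^{d-1}(\partial\Omega(v))$ are at most $C$. Also $\operatorname{dist}(\partial\Omega(v),K)\ge c$ and $\int_{\partial U}\partial_nv=D(v)$.*

*Proof.* Comparison with $v\wedge1$ gives $v\le1$. Comparison with a fixed $z\in X$ gives $J_{q_-}(v)\le J_{q_+}(z)\le C$.

Each point of $\partial U$ lies on the boundary of a ball $B_\rho\subset K$ of a fixed radius. Let $\phi$ be harmonic in the concentric annulus $B_{\rho+\varepsilon}\setminus\overline{B_\rho}$, with inner value $1$ and outer value $0$. For a fixed small $\varepsilon$ we have $|\nabla\phi|^2>\max q_+$. By (2.2) and Lemma 1(a), $v\ge\phi$. Hence

$$0\le1-v\le C\operatorname{dist}(\cdot,K),$$

and so $\operatorname{dist}(\partial\Omega(v),K)\ge c$. Together with (1.3) and $v\le1$, this gives $v\le C\operatorname{dist}(\cdot,\partial\Omega(v))$.

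For $x\in\Omega(v)\cap U$, take the largest ball $B_r(x)\subset\Omega(v)\cap U$. Both $v$ and $1-v$ are nonnegative and harmonic in it, and one of them is at most $Cr$ at $x$. The gradient estimate for nonnegative harmonic functions gives $|\nabla v(x)|\le C$.

The Lipschitz bound and (1.3) imply

$$|B_r(x)\cap\{0<v\le Cr\}|\ge cr^d\qquad\text{for }x\in\partial\Omega(v),\ r\le c.\tag{2.5}$$

On the other hand, the competitor $(v-\varepsilon)_+/(1-\varepsilon)$ in (2.2) gives $|\{0<v\le\varepsilon\}|\le C\varepsilon$ for $\varepsilon\le\frac12$. So at most $Cr^{1-d}$ of the balls in (2.5) can be disjoint. The doubles of a maximal disjoint family cover $\partial\Omega(v)$, which bounds its $\mathcal H^{d-1}$ measure.

Finally, let $\zeta\in C_c^\infty(\Omega(v))$ equal $1$ near $K$. The competitors $v\pm\varepsilon(1-\zeta)v$ give $\int\nabla v\cdot\nabla((1-\zeta)v)=0$. Hence $D(v)=\int\nabla v\cdot\nabla(\zeta v)=\int_{\partial U}\partial_nv$. ∎

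**Lemma 3 (slopes).** *Let $v$ be stable, let $q>0$, and let $B\subset U$ be a ball centred at $x\in\partial\Omega(v)$. Consider competitors $z\in X$ with $z=v$ outside $B$.*

*(a) If $J_q(v)\le J_q(z)$ whenever $z\ge v$, then $|p|^2\le q$ for all $p\in D_-v(x)$.*

*(b) If $J_q(v)\le J_q(z)$ whenever $z\le v$, then $|p|^2\ge q$ for all $p\in D_+v(x)$.*

*Proof.* Take $x=0$ and suppose that $p$ violates the conclusion. Then $p\ne0$; in case (b) this follows from (1.3). Let $\Sigma=\{y\in\partial B_1:p\cdot y\ge-|p|/2\}$. Choose a smooth function on $\partial B_1$ that equals $1$ on $\Sigma$ and has negative mean. Its harmonic extension $g$ has $g(0)<0$. On $B_r$ set

$$\phi(y)=p\cdot y\mp\varepsilon r\,g(y/r),$$

with the minus sign in case (a) and the plus sign in case (b).

Fix $\varepsilon>0$ so small that $\varepsilon\|g\|_\infty<|p|/2$ and $|\nabla\phi|^2-q$ has the strict sign of $|p|^2-q$. This choice does not depend on $r$. On $r\Sigma$ the functions $\phi$ and $p\cdot y\mp\varepsilon r$ agree. On the rest of $\partial B_r$ both are negative. So, for small $r$, the definition of $D_\mp v(0)$ gives the boundary inequality required in Lemma 1.

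In case (a) we conclude that $v(0)\ge\phi(0)>0$. In case (b) we conclude that $v\le\phi_+=0$ near $0$. Both contradict $0\in\partial\Omega(v)$. ∎

**Lemma 4 (the wet set controls the profile).**

*(a) If $v$ and $z$ are stable, possibly at different times, then*
$$D((v-z)_+)\le C|\Omega(v)\setminus\Omega(z)|.$$
*In particular, $v\le z$ everywhere if $\Omega(v)\setminus\Omega(z)$ is null.*

*(b) Let $v_n$ be stable at $t_n$, where $t_n\to t$ and $\Omega(v_n)\to A$ in $L^1$. Then $v_n$ converges in $H^1$ and uniformly to some $v$. This limit is stable at $t$, and $\Omega(v)=A$ up to a null set.*

*Proof.* (a) Let $h=(v-z)_+$. Compare $v$ with $v-h/2$, which has the same positivity set. Compare $z$ with $z+h/2$, whose positivity set is $\Omega(z)\cup\Omega(v)$. The two costs add up to

$$-\tfrac12D(h)+q_+|\Omega(v)\setminus\Omega(z)|,$$

and this sum is nonnegative.

(b) By (a) and the Poincaré inequality $\|f\|_2\le C|\{f\ne0\}|^{1/d}\|\nabla f\|_2$, the sequence is Cauchy in $H^1$. Since it is equi-Lipschitz, it also converges uniformly. The limit $v\in X$ has $\Omega(v)\subset A$ up to a null set. Therefore

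$$0\le c_{t_n}(v_n,v)\longrightarrow-q_-(t)|A\setminus\Omega(v)|,$$

so $\Omega(v)=A$ up to a null set. Now $c_{t_n}(v_n,z)\to c_t(v,z)$ for every $z\in X$, so $v$ is stable at $t$. ∎

## 3. Proof of (i)–(iii)

By Lemma 2, $2F'P=(F^2)'D(w_t)$. Subtracting $(F(t)^2-F(s)^2)D(w_t)$ from both sides of (1.2) puts it in the form

$$c_s(w_s,w_t)\le e(s,t):=\frac1{F(s)^2}\int_s^t(F^2)'(\tau)\,\big(D(w_\tau)-D(w_t)\big)\,d\tau.\tag{3.1}$$

**Parts (i) and (iii).** The spatial bounds are Lemma 2 and (1.3). Part (iii) follows from the classical estimates, (2.2) and Lemma 3.

Let $V(t)$ be the total variation of $\tau\mapsto\mathbf 1_{\Omega(\tau)}\in L^1$ on $[0,t]$. Summing (1.2) over partitions gives

$$\min(\mu_+,\mu_-)\,V(T)\le\mathcal J(u(0))+C\int_0^T|(F^2)'|<\infty .$$

Hence $\Omega(\tau)$ has one-sided limits in $L^1$. By Lemma 4(b), $w_\tau$ has one-sided limits $w_{t\pm}$, uniformly and in $H^1$. They are stable at $t$, and the positivity sets converge to $\Omega(w_{t\pm})$. This proves (i). It also shows that energies, dissipations and costs pass to one-sided limits.

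Call $t$ *regular* if $V$ is continuous at $t$. All but countably many times are regular, and at such times $w_{t-}=w_t=w_{t+}$ by Lemma 4.

**Part (ii).** We follow the outline of [FKP, §3.3]. Fix $t$ and put $a=w_{t-}$, $b=w_{t+}$. One-sided limits in (3.1) give $c_t(a,w_t)\le0$ and $c_t(w_t,b)\le0$. By stability of $a$ and (2.4),

$$0\le c_t(a,b)\le c_t(a,w_t)+c_t(w_t,b)\le0 .$$

Equality in (2.4) yields, up to null sets,

$$\Omega(a\wedge b)\subset\Omega(t)\subset\Omega(a\vee b).\tag{3.2}$$

By (2.3), the nonnegative numbers $c_t(a,a\vee b)$ and $c_t(a,a\wedge b)$ add up to $c_t(a,b)=0$. So for either $m=a\vee b$ or $m=a\wedge b$ we have $c_t(a,m)=0$. Then (2.4) gives $c_t(m,b)=0$ and $c_t(m,\cdot)\ge c_t(a,\cdot)\ge0$. Thus $m$ is stable at $t$.

Now (3.2) and Lemma 4(a) give $a\wedge b\le w_t\le a\vee b$. Since the one-sided limits are uniform, $u^*=u_\ell\vee u_r$ and $u_*=u_\ell\wedge u_r$.

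Let $\tilde u$ be either envelope. We have shown that it satisfies (1.1). It equals $u$ except at countably many times, so it is measurable and has the same integral in (1.2). For $s<t$, consider the chain

$$\tilde u(s)\to u_r(s)\to u_\ell(t)\to\tilde u(t).$$

The first and last steps have zero cost. The middle step satisfies (1.2), by taking limits from inside $(s,t)$. Adding the three relations and using the triangle inequality for $\operatorname{Diss}$ gives (1.2) for $\tilde u$. ∎

## 4. Proof of (iv)

Fix $s<t$ and consider partitions $s=t_0<\dots<t_N=t$. Below, $o(1)$ denotes a quantity that tends to zero with the mesh.

**Lemma 5 (running maximum).** *Let $v_0\in X$ satisfy $\Omega(v_0)\supset\Omega(s)$. Put $v_i=v_{i-1}\vee w_{t_i}$ and $m_i=|\Omega(v_i)|-|\Omega(v_{i-1})|\ge0$. Then for every constant $q$,*

$$J_q(v_N)-J_q(v_0)+\sum_{i=1}^N\big(q_+(t_{i-1})-q\big)m_i\le o(1).\tag{4.1}$$

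*If instead $\Omega(v_0)\subset\Omega(s)$ and $v_i=v_{i-1}\wedge w_{t_i}$, then $m_i\le0$ and (4.1) holds with $q_-$ in place of $q_+$.*

*Proof.* Fix $i$, and write $\tau=t_{i-1}$, $J=J_{q_+(\tau)}$ and $z=w_{t_i}\wedge v_{i-1}$. The sets $\Omega(t_i)$ and $\Omega(z)$ differ only outside $\Omega(v_{i-1})$, hence only outside $\Omega(\tau)$. By (2.3) and (2.1),

$$J(v_i)-J(v_{i-1})=J(w_{t_i})-J(z)=c_\tau(w_\tau,w_{t_i})-c_\tau(w_\tau,z)\le e(t_{i-1},t_i).$$

The last step uses (3.1) and the stability of $w_\tau$. For the running minimum, take $J=J_{q_-(\tau)}$ and $z=w_{t_i}\vee v_{i-1}$. The two sets then differ only inside $\Omega(v_{i-1})\subset\Omega(\tau)$, and the same line holds.

Summing over $i$ gives the left side of (4.1). For the right side, let $\hat\tau$ be the first partition point at or after $\tau$. Then

$$\sum_ie(t_{i-1},t_i)\le C\int_s^t|(F^2)'(\tau)|\,|D(w_\tau)-D(w_{\hat\tau})|\,d\tau .$$

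The function $D(w_\tau)$ is bounded, and it is continuous at regular times. So the integral tends to zero by dominated convergence. ∎

We use Lemma 5 twice, evaluating $q_\pm$ once at the final time and once at the initial time. Part (b) below is an analogue of Middleton's no-passing rule [M].

**Proposition 6.** *Let $s<t$.*

*(a) If $F\le F(t)$ on $[s,t]$, then $J_{q_+(t)}(w_t)\le J_{q_+(t)}(v)$ for all $v\in X$ with $\Omega(v)\supset\Omega(s)$. If $F\ge F(t)$ on $[s,t]$, then $J_{q_-(t)}(w_t)\le J_{q_-(t)}(v)$ for all $v\in X$ with $\Omega(v)\subset\Omega(s)$.*

*(b) Let $s$ be regular. If $F<F(s)$ on $(s,t]$, then $w_t\le w_s$. If $F>F(s)$ on $(s,t]$, then $w_t\ge w_s$.*

*Proof.* In each part, use the running maximum and $q_+$ for the first statement. Use the running minimum and $q_-$ for the second.

(a) Take $v_0=v$ and $q=q_\pm(t)$. Every term of the sum in (4.1) is nonnegative. Also $v_N\ge w_t$, respectively $v_N\le w_t$. By (2.2) and (4.1),

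$$J_q(w_t)\le J_q(v_N)\le J_q(v)+o(1).$$

(b) Take $v_0=w_s$ and $q=q_\pm(s)$. Again every term of the sum is nonnegative, and now $J_q(v_N)\ge J_q(v_0)$ by (2.2). Hence

$$\sum_i|q_\pm(t_{i-1})-q_\pm(s)|\,|m_i|\le o(1).$$

Fix $\sigma\in(s,t)$ and use partitions containing $\sigma$. The weights are bounded away from zero for $t_{i-1}\ge\sigma$, so the corresponding $|m_i|$ sum to $o(1)$. For the other indices use $|m_i|\le|\Omega(t_i)\triangle\Omega(t_{i-1})|$. This gives

$$\sum_i|m_i|\le V(\sigma)-V(s)+o(1).$$

The left side is at least $|\Omega(t)\setminus\Omega(s)|$, respectively $|\Omega(s)\setminus\Omega(t)|$. Let the mesh tend to zero, then let $\sigma\downarrow s$, and apply Lemma 4(a). ∎

**Proof of (iv).** Let $x\in\partial\Omega(t)$ be advancing or receding. Choose $\delta>0$ so that the defining condition holds for all $s\in[t-\delta,t)$.

Suppose $F(\sigma)\ne F(t)$ for some $\sigma\in[t-\delta,t)$. For each level strictly between $F(\sigma)$ and $F(t)$, consider the last time in $[\sigma,t]$ at which $F$ takes that value. These times are uncountably many, so one of them, $s$, is regular. On $(s,t]$, the function $F-F(s)$ has the strict sign of $F(t)-F(\sigma)$. By Proposition 6(b),

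$$w_t\le w_s\ \text{ if }F(\sigma)>F(t),\qquad w_t\ge w_s\ \text{ if }F(\sigma)<F(t).\tag{4.2}$$

*Advancing points.* The first case of (4.2) is impossible, because $x\in\overline{\Omega(t)}\setminus\overline{\Omega(s)}$. Hence $F\le F(t)$ on $[t-\delta,t]$.

If $F$ is not constant on this interval, take $s$ from (4.2), so that $w_t\ge w_s$. Otherwise take $s=t-\delta$. Let $B\subset U$ be a ball centred at $x$ and disjoint from $\Omega(s)$. Let $v\in X$ equal $w_t$ outside $B$. We claim that

$$J_{q_+(t)}(w_t)\le J_{q_+(t)}(v).\tag{4.3}$$

In the nonconstant case $\Omega(v)\supset\Omega(s)$, so this is Proposition 6(a). In the constant case $e(s,t)=0$, so $c_s(w_s,w_t)\le0\le c_s(w_s,v)$, and (2.1) gives (4.3).

Inequality (4.3) is the asserted local minimality. Lemma 3(b) then gives $|p|^2\ge q_+(t)$ on $D_+w_t(x)$. Equivalently, $|p|^2\ge1+\mu_+$ on $D_+u(t,x)$.

*Receding points.* Now the second case of (4.2) is impossible, because $w_t(x)=0<w_s(x)$. Hence $F\ge F(t)$ on $[t-\delta,t]$. Choose $s$ as before, and a ball $B\subset\Omega(s)\cap U$ centred at $x$. Let $v\in X$ equal $w_t$ outside $B$.

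In the nonconstant case $w_t\le w_s$, so $\Omega(v)\subset\Omega(s)$ and Proposition 6(a) applies. In the constant case use the second line of (2.1). Either way, (4.3) holds with $q_-$. Lemma 3(a) gives $|p|^2\le1-\mu_-$ on $D_-u(t,x)$. ∎

This completes the proof of the Theorem.

## 5. Complements

Nothing in this section is needed for the Theorem.

**Monotone forcing.** For spatially constant forcing, the one-step minimality proved in [CF] for minimizing movements extends to all energy solutions, in the following form.

**Corollary 7.** *If $F$ is strictly monotone on $[s,t]$, then $u(t)$ minimizes $\mathcal J+\operatorname{Diss}(u_r(s),\cdot)$ among functions with boundary value $F(t)$.*

*Proof.* Let $F$ be increasing; the other case is symmetric. For regular $\sigma\in(s,t)$ and $z\in X$, identity (2.3) gives

$$c_t(w_\sigma,z)=c_t(w_\sigma,z\vee w_\sigma)+c_t(w_\sigma,z\wedge w_\sigma).$$

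The first term is at least $c_t(w_\sigma,w_t)$, by both parts of Proposition 6 and (2.1). The second is at least $c_\sigma(w_\sigma,z\wedge w_\sigma)\ge0$, because $q_-(t)\le q_-(\sigma)$. Let $\sigma\downarrow s$. ∎

**Existence.** The separate existence result [FKP, Theorem 1.3] follows from Section 2 by the usual argument of [MM, AD]. Let $w^0$ be stable at time $0$, and let $w^k$ minimize $c_{k\delta}(w^{k-1},\cdot)$. Minimizers exist by the direct method. By (2.4), $w^k$ is stable at $k\delta$, so Lemma 2 applies to it.

Put $w^\delta_t=w^{\lfloor t/\delta\rfloor}$. The inequality $c_{k\delta}(w^{k-1},w^k)\le0$ is exactly (1.2) for $F(t)w^\delta_t$ between consecutive grid times. Summing it bounds the variation of the wet sets, uniformly in $\delta$. The variation of the energy is then also bounded, since stable states satisfy $|D(v)-D(z)|\le C|\Omega(v)\triangle\Omega(z)|$.

For stable $v$, every component of $\Omega(v)$ meets $K$, since otherwise deleting it would contradict (2.2). By (2.5), $|\Omega(v)\cap B_r(x)|\ge cr^d$ for all $x\in\Omega(v)$ and $r\le c$. With the volume bound, this confines all stable wet sets to a fixed ball. Their perimeters are bounded, so they form a relatively compact subset of $L^1$.

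Helly's theorem now gives a subsequence along which $\Omega(w^\delta_t)$ converges in $L^1$ for every $t$. By Lemma 4(b), the profiles converge uniformly and in $H^1$ to stable states. The density bound turns $L^1$ convergence of the wet sets into Hausdorff convergence. Finally, (1.2) passes to the limit by dominated convergence, so every such limit is an energy solution.
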